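\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rs}{{\restriction}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Unif}{\mathrm{Unif}}
\newcommand{\Refl}{\mathrm{Refl}}
\newcommand{\DU}{\mathrm{DU}}

\title{Stationary ladders, uniformization and compactness at $\omega_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that GCH and the generic supercompactness of $\omega_2$ via countably closed forcing are consistent with the statement that every ladder system on $S^2_1$ has a refinement with the uniformization property, stationary wherever the original system is. If only stationary reflection is required, a Mahlo cardinal suffices. We also show that the tree property at $\aleph_2$ together with $2^{\omega_1}=\omega_2$ does not imply $\diamondsuit(S^2_1)$. The first result strengthens a theorem of Zhang, and the other two answer his questions.
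\end{abstract}

\maketitle

\section{Introduction, background and preliminaries}

Compactness of a cardinal tends to produce diamond sequences, while the uniformization of ladder colorings rules them out. Let $S^2_0$ and $S^2_1$ be the sets of ordinals below $\omega_2$ of cofinality $\omega$ and $\omega_1$. Shelah \cite{Sh10} proved that $2^{\omega_1}=\omega_2$ implies $\diamondsuit(S^2_0)$. He had shown earlier that GCH does not imply $\diamondsuit(S^2_1)$ (see \cite{SK}). So at $\omega_2$ the two tendencies have to be compared on $S^2_1$.

\begin{definition}
A \emph{ladder system} is a sequence $\eta=\langle\eta_\delta:\delta\in S^2_1\rangle$ in which $\eta_\delta$ is cofinal in $\delta$ and has order type $\omega_1$.
\begin{enumerate}
\item $\eta$ is \emph{club} (\emph{stationary}) if every $\eta_\delta$ is club (stationary) in $\delta$.
\item A \emph{refinement} of $\eta$ is a ladder system $\eta'$ with $\eta'_\delta\subseteq\eta_\delta$ for all $\delta$.
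\item If $\nu$ is club, $\nu_\delta(i)$ is the $i$-th element of $\nu_\delta$. For uncountable $T\subseteq\omega_1$, the system $\nu\rs T=\langle\nu_\delta[T]:\delta\in S^2_1\rangle$ is said to be \emph{indexed by $T$}.
\item $\Unif_\lambda(\eta)$ says that for every sequence of functions $c_\delta:\eta_\delta\to\lambda$, some $h:\omega_2\to\lambda$ agrees with each $c_\delta$ on a final segment of $\eta_\delta$. Restricting $\Unif_2(\eta)$ to constant functions $c_\delta$ gives $\Unif_m(\eta)$.
\end{enumerate}
\end{definition}

The property $\Unif_2(\eta)$ implies $\Unif_{\omega_1}(\eta)$, CH and $\neg\diamondsuit(S^2_1)$ \cite[\S1]{Zh}. In Shelah's model it holds for a system indexed by a stationary set. It never holds for a club system \cite[Appendix, \S3]{Sh98}.

\begin{definition}
We consider the following reflection principles.
\begin{enumerate}
\item For stationary $T\subseteq\omega_1$, $\Refl_T(S^2_0)$ says that for every club ladder system $\nu$ and stationary $S\subseteq S^2_0$, some $S\cap\nu_\delta[T]$ is stationary in $\delta$. The case $T=\omega_1$ is $\Refl(S^2_0)$.
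\item $\mathrm{WRP}(\omega_2)$ says that for every stationary $S\subseteq[\omega_2]^\omega$ there is an uncountable $\delta<\omega_2$ with $S\cap[\delta]^\omega$ stationary.
\item $\omega_2$ is \emph{generically supercompact via countably closed forcing} if, for every $\lambda$, some countably closed forcing adds an elementary $j:V\to M$ with $M$ transitive, critical point $\omega_2^V$, $j(\omega_2^V)>\lambda$ and $j[\lambda]\in M$.
\end{enumerate}
\end{definition}

Zhang \cite{Zh} proved, from a supercompact cardinal, that GCH and (3) are consistent with $\Unif_2(\eta)$ for one ladder system $\eta$. That system is indexed by the successor ordinals, so none of its ladders is stationary. To obtain a stationary system he weakened the countable closure in (3) \cite[\S4.1]{Zh}. Rinot observed that this loss is unavoidable for systems indexed by a fixed stationary set \cite[\S6]{Zh}.

We show that nothing has to be given up when the set of indices may vary with $\delta$. Moreover, the uniformizable systems can be dense among all ladder systems.

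\begin{definition}
\emph{Dense uniformization}, $\DU$, is the statement that every ladder system $\eta$ has a refinement $\eta'$ such that $\Unif_{\omega_1}(\eta')$ holds and $\eta'_\delta$ is stationary in $\delta$ whenever $\eta_\delta$ is.
\end{definition}

\begin{theorem}\label{main}
If a supercompact cardinal is consistent, then so is the conjunction of
\begin{enumerate}
\item GCH,
\item $\omega_2$ is generically supercompact via countably closed forcing, and
\item $\DU$; in particular, $\Unif_{\omega_1}(\eta)$ holds for a stationary ladder system $\eta$.
\end{enumerate}
\end{theorem}

Two questions are left open in \cite[\S6]{Zh}. The first asks whether a Mahlo cardinal suffices for GCH, $\Refl(S^2_0)$ and one uniformizable ladder system. The second asks whether $\diamondsuit(S^2_1)$ can fail when $2^{\omega_1}=\omega_2$ and $\aleph_2$ has the tree property. Both have positive answers.

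\begin{theorem}\label{cheap}
Consider the theory $\mathrm{GCH}+\DU$.
\begin{enumerate}
\item Relative to a weakly compact cardinal, it is consistent with $\mathrm{WRP}(\omega_2)$.
\item Relative to a Mahlo cardinal, it is consistent with the statement that $\Refl_T(S^2_0)$ holds for every stationary $T\subseteq\omega_1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{tp}
Relative to a weakly compact cardinal, it is consistent that $\aleph_2$ has the tree property, $2^{\omega_1}=\omega_2$, and $\diamondsuit(S^2_1)$ fails.
\end{theorem}

The hypotheses of Theorems \ref{cheap} and \ref{tp} are optimal, since the three compactness principles already have these consistency strengths \cite{Ve,HS,Mi}.

Our proofs use a tree of conditions that anticipates the colorings still to come. This idea is Shelah's \cite{SK}; see also \cite{Ei}. Building the tree from a collapse, so that the quotient is countably closed, is due to Zhang \cite{Zh}. Theorem \ref{cheap}(2) follows the plan of Harrington and Shelah \cite{HS}. What we add is the class of thin ladders of Section \ref{thin} and, for Theorem \ref{tp}, an induction that works without CH.

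The sections are arranged as follows.
\begin{itemize}
\item Section \ref{thin} introduces thin ladders and the iteration.
\item Section \ref{proof} proves Theorem \ref{main}.
\item Section \ref{limits} shows that several strengthenings of it are false.
\item Sections \ref{cheaper} and \ref{tree} prove Theorems \ref{cheap} and \ref{tp}.
\item Section \ref{questions} lists what remains open.
\end{itemize}

\section{Thin ladders and the uniformization forcing}\label{thin}

The ground model $V$ always satisfies GCH, and $\kappa$ is inaccessible. From now on, when we force, $S^2_1$ denotes the set of $\delta<\kappa$ of uncountable cofinality in $V$. A forcing is \emph{$\omega_1$-distributive} if it adds no $\omega_1$-sequences of ordinals.

Until Section \ref{tree}, $G$ is generic for $\Coll(\omega_1,{<}\kappa)$. Its conditions are the countable partial functions $p$ on $[\omega_1,\kappa)\times\omega_1$ with $p(\lambda,i)<\lambda$. Let $g_\lambda:\omega_1\to\lambda$ be the generic maps, and let $G_\delta$ be the restriction of $G$ to the coordinates below $\delta$.

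\subsection{Thin ladders}
For $\delta\in S^2_1$ define a continuous cofinal sequence in $\delta$ by
\[
\nu_\delta(0)=0,\qquad \nu_\delta(i+1)=\max\{\nu_\delta(i),g_\delta(i)\}+1.
\]
For a successor ordinal $\lambda\in(\omega_1,\kappa)$ put $T_\lambda=\{i<\omega_1:g_\lambda(i)=1\}$.

\begin{definition}
A set $X\subseteq\delta$ is \emph{thin} if $X\cap\beta$ is countable for all $\beta<\delta$ and, for some successor ordinal $\lambda\in(\delta,\kappa)$,
\[
X\subseteq\bigcup_{i\in T_\lambda}[\nu_\delta(i),\nu_\delta(i+1)).
\]
We call $\lambda$ a \emph{witness} for $X$.
\end{definition}

\begin{lemma}\label{refine}
In $V[G]$, every cofinal $X\subseteq\delta$ of order type $\omega_1$ has a thin cofinal subset, which is stationary if $X$ is.
\end{lemma}

\begin{proof}
Take a successor $\lambda>\delta$ with $X\in V[G_\lambda]$, and intersect $X$ with the displayed union. The set $T_\lambda$ is a Cohen subset of $\omega_1$ over $V[G_\lambda]$. So it has uncountable intersection with $\{i:X\cap[\nu_\delta(i),\nu_\delta(i+1))\ne\emptyset\}$. If $\{i:\nu_\delta(i)\in X\}$ is stationary, then so is its intersection with $T_\lambda$, and the rest of the collapse preserves this.
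\end{proof}

\subsection{Thin iterations}
The following notions make sense in any extension of $V[G]$ without new countable sequences. A \emph{thin coloring} is a sequence $c=\langle c_\delta:\delta\in S^2_1\rangle$ in which $c_\delta$ maps a thin subset of $\delta$ into $\omega_1$. Let $Q_c$ consist of the $x\in{}^{<\kappa}\omega_1$ that agree with $c_\delta$ outside a bounded subset of $\delta$, for every $\delta\in S^2_1$ with $\delta\le\dom x$. It is ordered by extension and closed under unions of countable chains.

\begin{lemma}\label{extend}
Let $x\in Q_c$ and $\gamma<\kappa$, and let $f$ be a countable partial function from $\gamma\setminus\dom x$ to $\omega_1$. Then $x\cup f$ extends to a member of $Q_c$ of length at least $\gamma$.
\end{lemma}

\begin{proof}
List $S^2_1\cap(\dom x,\gamma]$ in order type at most $\omega_1$. For each $\delta$ on the list, $\dom c_\delta$ has countable intersection with $\dom x$, with $\dom f$, and with the domain of each earlier $c_{\delta'}$. Removing these countably many points makes the domains pairwise disjoint. Take the union of $x$, $f$ and the trimmed colorings, and fill in with zeros.
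\end{proof}

Call $Q\subseteq{}^{<\kappa}\omega_1$ \emph{closed} if $\emptyset\in Q$, every member of $Q$ has arbitrarily long extensions in $Q$, and $Q$ contains the union of each of its chains whose lengths are bounded below $\kappa$. Such posets are needed only for Theorem \ref{cheap}(2).

\begin{definition}
A \emph{thin iteration} is an iteration in $V[G]$, with supports of size at most $\aleph_1$, in which each iterand $\dot Q_\alpha$ is of one of two types:
\begin{enumerate}
\item $\dot Q_\alpha=Q_{\dot c^\alpha}$, where $\dot c^\alpha$ is a name for a thin coloring;
\item $\dot Q_\alpha$ is a name for a closed poset. In this case $\dot c^\alpha$ is the empty coloring.
\end{enumerate}
A condition is \emph{flat} if all its coordinates are check names.
\end{definition}

As usual, a condition $r$ satisfies $r\rs\alpha\Vdash r(\alpha)\in\dot Q_\alpha$, and $r(\alpha)=\emptyset$ outside its support. The coordinatewise union of a countable decreasing sequence is its greatest lower bound. A generic filter adds a \emph{generic function} at each coordinate. A condition belongs to the filter if and only if each of its coordinates evaluates to an initial segment of the corresponding generic function. In particular, these functions determine the filter.

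The next theorem is proved in Section \ref{lifting}.

\begin{theorem}\label{dist}
Every thin iteration is $\omega_1$-distributive, and its flat conditions are dense.
\end{theorem}

\begin{corollary}\label{du}
Some thin iteration $P$ of length $\kappa^+$ is $\kappa^+$-c.c.\ and forces $\mathrm{GCH}+\DU$.
\end{corollary}

\begin{proof}
For $\alpha<\kappa^+$ there are only $\kappa$ flat conditions in $P_\alpha$. Flat conditions that agree on the intersection of their supports are compatible, so the $\Delta$-system lemma gives the $\kappa^+$-c.c. Thus cardinals and GCH are preserved. By bookkeeping, we arrange that $Q_c$ is used for every thin coloring $c$ of the final model. Its generic function uniformizes $c$.

If $\eta$ is a ladder system in the final model, each $\eta_\delta$ belongs to $V[G]$. Refine it by Lemma \ref{refine}. Every coloring of the resulting system is thin.
\end{proof}

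\section{A proof of Theorem \ref{main}}\label{proof}

\subsection{Constructing the tree of generics}
Fix $\delta\in S^2_1$, and put $W=V[G_\delta]$ and $R=\Coll(\omega_1,[\delta,\kappa))$. Let $\mathcal M\in W$ be a transitive model of $\mathrm{ZFC}^-$, of size less than $\kappa$ and closed under countable sequences in $W$. Suppose that in $\mathcal M$, $\bar P$ is a thin iteration of length $\rho>0$, with $\delta$ and $G_\delta$ in place of $\kappa$ and $G$. Fix $q\in\bar P$.

An \emph{assignment} is a sequence $b=\langle b_\alpha:\alpha<\rho\rangle$ of functions from thin subsets of $\delta$ into $\omega_1$, with $b_\alpha=\emptyset$ at the coordinates of closed type. It may lie in any extension of $V[G]$ without new countable sequences. Thus $b_\alpha\rs\varepsilon\in\mathcal M$ for all $\varepsilon<\delta$. Say that $t\in\bar P$ \emph{respects $b$ over $t'$ at $\alpha$} if, for some $\varepsilon<\delta$,
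\[
t\rs\alpha\Vdash\text{``}\dom t(\alpha)\le\varepsilon\text{, and $t(\alpha)$ agrees with $b_\alpha\rs\varepsilon$ outside $\dom t'(\alpha)$''}.
\]

Choose in $W$ a limit ordinal $\mu\in(\delta,\kappa)$ and a surjection $f:\mu\to\bar P\times\rho$. Put $(t_k,\alpha_k)=f(g_\mu(k))$ and $a_k=\{\alpha_l:l<k\}$.

Given an assignment $b$, we define a decreasing sequence $\langle q_k:k<\omega_1\rangle$ in $\bar P$. Start with $q_0=q$ and take coordinatewise unions at limits. Given $q_k$, let $\Delta_k$ be the largest $\Delta\le\rho$ such that $t_k\rs\Delta\le q_k\rs\Delta$ and $t_k$ respects $b$ over $q_k$ at every $\alpha\in a_k\cap\Delta$. Put
\[
q_{k+1}=t_k\rs\Delta_k\ \cup\ q_k\rs[\Delta_k,\rho).
\]
By induction on $k$, the condition $q_k\rs\alpha$ depends only on $b\rs\alpha$. Let $K^b$ be the filter generated by the $q_k$.

\begin{lemma}\label{absorb}
Let $Z\in V[G]$ be countably closed, let $H\subseteq Z$ be generic over $V[G]$, and let $b\in V[G][H]$ be an assignment.
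\begin{enumerate}
\item $K^b$ is $\bar P$-generic over $W$, and $V[G][H]$ is an extension of $W[K^b]$ by a countably closed forcing.
\item The $\alpha$-th generic function of $K^b$ depends only on $b\rs(\alpha+1)$, and agrees with $b_\alpha$ outside a bounded subset of $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in $W$ with the countably closed forcing $R*\dot Z$. Fix names for $b$ and for witnesses $\lambda_\alpha$ for the sets $\dom b_\alpha$. Call $s=(p,\dot z)$ \emph{ready} if the following hold.
\begin{itemize}
\item $\dom p=B\times i$, where $\delta,\mu\in B$ and $i$ is a limit ordinal. Then $p$ decides $a_i$ and $\gamma=\nu_\delta(i)$.
\item $s$ decides $\langle q_k:k\le i\rangle$. We write $\pi(s)$ for the value of $q_i$.
\item For $\alpha\in a_i$, $s$ decides $b_\alpha\rs\gamma$ and $\lambda_\alpha$, and $\lambda_\alpha\in B$.
\end{itemize}
Ready conditions are dense. To see this, build a decreasing sequence with domains $B_n\times i_n$ and $i_n$ strictly increasing, in which each term decides the data for the previous $i_n$. Then take a lower bound of the form $(\bigcup_np_n,\dot z)$.

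Call $t\in\bar P$ \emph{bounded on} a countable set $a\subseteq\rho$ if for each $\alpha\in a$ there is $\varepsilon<\delta$ with $t\rs\alpha\Vdash\dom t(\alpha)\le\varepsilon$. Such conditions are dense. Indeed, in $\omega$ steps visit each $\alpha\in a$ infinitely often, each time extending the part below $\alpha$ to decide the current length at $\alpha$, and take the union.

\begin{claim}\label{plug}
Let $s$ be ready, with $B,i,\gamma$ as above. Let $t\le\pi(s)$ be bounded on $a_i$. Suppose that for all $\alpha\in a_i$, $t\rs\alpha$ forces that $t(\alpha)$ agrees with $b_\alpha\rs\gamma$ outside $\dom\pi(s)(\alpha)$. Then some extension of $s$ forces $q_{i+1}=t$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $\beta<\delta$ exceed the countably many bounds. Extend $p$ to $B\times(i+1)$ so that
\[
g_\delta(i)=\beta,\qquad t_i=t,\qquad g_\lambda(i)=0\text{ for all }\lambda\in B\setminus\{\delta,\mu\}.
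\]
The witnesses are successor ordinals, so they differ from $\delta$ and $\mu$. The new condition therefore forces $i\notin T_{\lambda_\alpha}$ for $\alpha\in a_i$. It also forces $\nu_\delta(i+1)>\beta$, and so $\dom b_\alpha\cap[\gamma,\beta)=\emptyset$. Hence $t$ respects $b$ over $q_i$ at every $\alpha\in a_i$, and $\Delta_i=\rho$.
\end{proof}

Call a ready $s$ \emph{full} if $\pi(s)\rs\alpha\Vdash\dom\pi(s)(\alpha)\ge\gamma$ for all $\alpha\in a_i$. Full conditions are dense as well. Given a ready $s$, apply Lemma \ref{extend} in $\mathcal M$ at each $\alpha\in a_i$ (or just lengthen the coordinate, if it has closed type), and then bound the lengths. This gives a $t$ as in the claim whose coordinates in $a_i$ have length at least $\gamma$. Force $q_{i+1}=t$, pass to a ready extension with larger $i$, and repeat $\omega$ times. A lower bound $(\bigcup_np_n,\dot z)$ is full.

The map $\pi$ preserves order on the full conditions. If $s$ is full, the agreement hypothesis of Claim \ref{plug} is vacuous. So for every $t\le\pi(s)$ there is a full $s'\le s$ with $\pi(s')\le t$. It follows that $K^b$, which is generated by the $\pi$-image of the generic filter, is generic over $W$. It also follows that $V[G][H]$ is an extension of $W[K^b]$ by
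\[
\{s:s\text{ is full and }\pi(s)\in K^b\}.
\]
A decreasing sequence $\langle s_n:n<\omega\rangle$ in this poset belongs to $W$. It has a lower bound $s=(\bigcup_np_n,\dot z)$, which is full. Moreover $\pi(s)$ is a greatest lower bound of the $\pi(s_n)$, so $\pi(s)\in K^b$. This proves (1).

The first part of (2) was noted above. Let $\alpha\in a_k$, and let $\xi\in\dom b_\alpha$ lie beyond the domain of the value of $q_k(\alpha)$. By genericity, $\xi$ enters the domain at some step $l+1>k$. Then $\alpha<\Delta_l$, so $t_l$ respects $b$ over $q_l$ at $\alpha$ and $t_l\rs\alpha\in K^b$. The value at $\xi$ is therefore $b_\alpha(\xi)$.
\end{proof}

\subsection{Building a master condition}
Let $\theta$ be a large regular cardinal. Call $N\prec H(\theta)$ in $V$ \emph{suitable} if $|N|<\kappa$, ${}^\omega N\subseteq N$ and $\delta=N\cap\kappa\in\kappa$. Every element of $H(\theta)$ belongs to a suitable model.

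Let $\bar N$ be the transitive collapse of $N$, and let $e:\bar N[G_\delta]\to N[G]$ be the canonical extension of the inverse of the collapse. Bars denote preimages under $e$. The model $\bar N[G_\delta]$ is closed under countable sequences in $V[G_\delta]$, so it can serve as $\mathcal M$.

\begin{lemma}\label{master}
Let $P\in N[G]$ be a thin iteration, where $N$ is suitable, and let $q\in\bar P$. There is $r\le e(q)$ with the following property. If $H\ni r$ is $P$-generic over $V[G]$, then
\begin{enumerate}
\item $K=e^{-1}[H]$ is $\bar P$-generic over $V[G_\delta]$;
\item its $\alpha$-th generic function is the value of $r(e(\alpha))$;
\item $V[G][H]$ is an extension of $V[G_\delta][K]$ by a countably closed forcing.
\end{enumerate}
\end{lemma}

\begin{proof}
For any generic $H$, the sequence $b_\alpha=c^{e(\alpha)}_\delta$ is an assignment in $V[G][H]$. Apply Lemma \ref{absorb} with $Z=P$. The $\alpha$-th generic function $x_\alpha$ of $K^b$ depends only on $b\rs(\alpha+1)$, so it has a $P_{e(\alpha)}$-name. Let $r(e(\alpha))$ be such a name, and let $r$ be trivial elsewhere. Its support has size at most $\aleph_1$.

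We show by induction on $\beta$ that $r\rs\beta$ is a condition forcing $e(t)\rs\beta\in H_\beta$ for all $t\in K^b$. The support of $e(t)$ is contained in the range of $e$, so only the step at $\beta=e(\alpha)$ needs an argument.

Suppose that $r\rs\beta\in H_\beta$. Then $e$ lifts to $\bar N[G_\delta][K^b\rs\alpha]$, and the lift fixes the members of ${}^{<\delta}\omega_1$ in its domain. Hence, for $t\in K^b$, the value of $t(\alpha)$ equals that of $e(t)(\beta)$ and belongs to $Q_\beta$. These values form a chain with union $x_\alpha$, which has length $\delta$. If $Q_\beta$ is closed, then $x_\alpha\in Q_\beta$. Otherwise the only remaining requirement is the one at $\delta$, and it holds by Lemma \ref{absorb}(2). This completes the induction.

Since $q\in K^b$, the argument also gives $r\le e(q)$. Below $r$ we have $K^b\subseteq e^{-1}[H]$, and equality follows from genericity.
\end{proof}

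\subsection{Distributivity and the embeddings}\label{lifting}

\begin{proof}[Proof of Theorem \ref{dist}]
Let $r_0\in P$, and let $\dot h$ name a function from $\omega_1$ to the ordinals. Recursively choose a suitable $N_{n+1}$ with $P,\dot h,r_n\in N_{n+1}[G]$, and then $r_{n+1}\le r_n$ by Lemma \ref{master}. Let $r$ be the coordinatewise union of the $r_n$.

We show by induction on $\beta$ that $r\rs\beta$ decides $r_n(\beta)$ for every $n$. Let $\beta$ be in the support of $r_n$, and let $e$ be the embedding for $N_{n+1}$, so that $\beta$ is in the range of $e$. If $r\rs\beta\in H_\beta$, the generic functions of $e^{-1}[H_\beta]$ are values of names $r_{n+1}(\beta')$ with $\beta'<\beta$. By the induction hypothesis they do not depend on $H_\beta$, so neither does $e^{-1}[H_\beta]$. The value of $r_n(\beta)$ is the value of $e^{-1}(r_n(\beta))$ under this filter, so it is decided.

Thus $r$ is equivalent to a flat condition. It also decides the entire filter $K$ associated with $N_1$, and hence it decides $\dot h$.
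\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\kappa$ be supercompact; as usual, we may assume GCH. Take $P$ from Corollary \ref{du}. It remains to verify (2). Fix $q\in P$, a large $\theta$, and $\lambda\ge|H(\theta)|$. Let $j:V\to M$ witness that $\kappa$ is $\lambda$-supercompact. Extend $G$ to a generic $G^*\subseteq\Coll(\omega_1,{<}j(\kappa))$ and lift $j$ to $V[G]\to M[G^*]$.

In $M$, the model $N=j[H(\theta)]$ is suitable for $j(\kappa)$. Its $\delta$ is $\kappa$, its $e$ is a restriction of $j$, and the preimage of $j(P)$ is $P$. Apply Lemma \ref{master} in $M$ to obtain $r\le j(q)$, and let $H^*\ni r$ be $j(P)$-generic over $V[G^*]$. Then $H=j^{-1}[H^*]$ contains $q$. It is $P$-generic over $M[G]$, and hence over $V[G]$. So $j$ lifts to
\[
j:V[G][H]\to M[G^*][H^*].
\]
The model $V[G^*][H^*]$ is an extension of $V[G][H]$ by the quotient described in the proof of Lemma \ref{absorb}. This poset is countably closed in $M[G][H]$. It remains so in $V[G][H]$, which has the same countable sequences of ordinals. As $G$ and $q$ were arbitrary, every condition forces that a countably closed forcing adds such an embedding.
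\end{proof}

\section{Some limitations}\label{limits}

The next lemma is well known; compare \cite[\S4.1]{Zh}.

\begin{lemma}\label{pattern}
Let $S\subseteq S^2_0$ and $T\subseteq\omega_1$ be stationary, and put $\delta=\omega_2$. After any countably closed forcing that collapses $\delta$, the set $S\cap\nu[T]$ is stationary in $\delta$ for every club $\nu\subseteq\delta$ of order type $\omega_1$.
\end{lemma}

\begin{proof}
The set of $a\in[\delta]^\omega$ with $a\cap\omega_1\in T$ and $\sup a\in S$ is stationary. Indeed, given a finitary function on $\delta$, choose an uncountable closure point $\gamma\in S$, and then a countable cofinal $a\subseteq\gamma$ closed under the function with $a\cap\omega_1\in T$. Countably closed forcing preserves this stationary set. In the extension, a filtration $\langle a_i:i<\omega_1\rangle$ of $\delta$ by countable sets satisfies $a_i\cap\omega_1=i$ and $\sup a_i=\nu(i)$ for club many $i$.
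\end{proof}

\begin{proposition}\label{obstruction}
Suppose that $\omega_2$ is generically supercompact via countably closed forcing, and let $\nu$ be a club ladder system.
\begin{enumerate}
\item For stationary $T\subseteq\omega_1$, even $\Unif_m(\nu\rs T)$ fails.
\item There are no systems $\eta^n$, $n<\omega$, each satisfying $\Unif_{\omega_1}$, such that $\nu_\delta=\bigcup_n\eta^n_\delta$ for all $\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S_0,S_1\subseteq S^2_0$ be stationary. Lemma \ref{pattern}, applied at the critical point of a generic embedding, shows by elementarity that both $S_0\cap\nu_\delta[T]$ and $S_1\cap\nu_\delta[T]$ are stationary for some $\delta$.

(1) Split $S^2_1$ into stationary sets $E_0,E_1$, and give $\nu_\delta[T]$ the constant color $n$ when $\delta\in E_n$. Suppose that $h$ uniformizes this coloring, and put $S_n=S^2_0\cap h^{-1}(n)$. Each $S_n$ is stationary, because it reflects at every point of $E_n$. But $S_{1-n}\cap\nu_\delta[T]$ is bounded for $\delta\in E_n$, a contradiction.

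(2) This adapts Rinot's argument in \cite[\S6]{Zh}. Let $h_n$ uniformize the coloring $\nu_\delta(i)\mapsto i$ on $\eta^n$. The function $\sup_nh_n$ is constant on a stationary $S\subseteq S^2_0$. Then $S\cap\nu_\delta$ is bounded for every $\delta$, a contradiction.
\end{proof}

So in Theorem \ref{main} the set of indices must vary with $\delta$, and refinements cannot be replaced by countable partitions. Nor can refinement be omitted for systems with nonstationary ladders, since (1) transfers to the shifted ladders $\{\gamma+1:\gamma\in\nu_\delta\}$.

\begin{remark}\label{correction}
Part (1) with $T=\omega_1$ contradicts the variation for constant colorings stated in \S4.2 of the arXiv version of \cite{Zh}. The proof given there that the quotient is countably closed assumes that the condition $t$ obeys the node $s^+$, which need not hold. This does not affect the main theorem of \cite{Zh}.
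\end{remark}

\section{From cheaper assumptions}\label{cheaper}

Call $N\prec H(\theta)$ \emph{good} if $\delta=N\cap\kappa=|N|$ is inaccessible, $\delta<\kappa$, and ${}^{<\delta}N\subseteq N$. If $\kappa$ is Mahlo, every element of $H(\theta)$ belongs to a good model. If $\kappa$ is weakly compact, we may also require that a given true $\Pi_1$ statement about parameters in $H(\kappa^+)$ is true in $V$ of their images under the collapse of $N$. This is a standard form of $\Pi^1_1$-indescribability.

\begin{proof}[Proof of Theorem \ref{cheap}(1)]
Let $\kappa$ be weakly compact, and take $P$ from Corollary \ref{du}. A stationary $S\subseteq[\kappa]^\omega$ of the final model appears at some stage $\alpha<\kappa^+$, and is stationary there. Suppose that $(p,\dot q)\in\Coll(\omega_1,{<}\kappa)*\dot P_\alpha$ forces that $\dot S$ is stationary. Using flat conditions, this is a $\Pi_1$ statement about parameters in $H(\kappa^+)$. Reflect it to a good $N$.

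Let $p\in G$, and force below a condition $r\le q$ given by Lemma \ref{master}. The value of $\bar S$ is a subset of $S\cap[\delta]^\omega$ that is stationary in $V[G_\delta][K]$. It stays stationary in the countably closed extension $V[G][H_\alpha]$, and then in the final model. By density, $\mathrm{WRP}(\omega_2)$ is forced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cheap}(2)]
Let $\kappa$ be Mahlo. For $S\subseteq S^2_0$ let
\[
C_S=\{x\in{}^{<\kappa}2:\text{no limit point of $x^{-1}(1)$ belongs to }S\}.
\]
This forcing makes $S$ nonstationary. If a club $D$ is disjoint from $S$, then
\[
C_{S,D}=\{x\in C_S:\sup x^{-1}(1)\in D\cup\{0\}\}
\]
is dense in $C_S$ and closed.

In $V[G]$, define an iteration $P$ of length $\kappa^+$ with supports of size at most $\aleph_1$. Each iterand is either $Q_{\dot c}$ for a thin coloring $\dot c$, or $C_{\dot S}$. In the second case we require a name $\dot T$ for a stationary subset of $\omega_1$ such that $\dot S\cap\nu_\delta[\dot T]$ is forced to be nonstationary in $\delta$ for all $\delta\in S^2_1$. We prove the following by induction on $\alpha<\kappa^+$.
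\begin{enumerate}
\item[(i)] $P_\alpha$ is $\omega_1$-distributive, and its set $P_\alpha^\flat$ of flat conditions is dense.
\item[(ii)] If the $\alpha$-th iterand is $C_{\dot S}$, and $N$ is good and contains $\alpha$ and a name for $P$, then $\bar P^\flat_{\bar\alpha}$ forces over $V[G_\delta]$ that $\bar S$ is nonstationary in $\delta$.
\end{enumerate}
Once (i) is known at a stage, we take the names used there to be names for the flat conditions.

Assume (i) and (ii) below $\alpha$. Fix a good $N$ containing $\alpha$ and a name for $P$, and put $W=V[G_\delta]$. Let $P^*$ be the iteration of length $\bar\alpha$, computed in $W$, whose iterands are $Q_{\bar c}$ and $C_{\bar S}$ for the collapsed names. We verify by induction on $\beta\le\bar\alpha$ that $\bar P^\flat_\beta$ is the set of flat conditions of $P^*_\beta$ and is dense in $P^*_\beta$. This also shows that the collapsed names make sense.

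The two sets of flat conditions coincide because $\bar N[G_\delta]$ is closed under $\omega_1$-sequences in $W$, and membership in the iterands is absolute. By (ii) at the earlier coordinates, each $C_{\bar S}$ can be replaced by a dense subset $C_{\bar S,\dot D}$. This gives a dense subiteration $P'_\beta$ of $P^*_\beta$, which is thin with $\delta$ in place of $\kappa$. Theorem \ref{dist}, applied to $\delta$, shows that its flat conditions are dense and that it is $\omega_1$-distributive.

Now $\bar P^\flat_{\bar\alpha}\subseteq\bar P_{\bar\alpha}\subseteq P^*$. Hence $\bar N[G_\delta]$ satisfies (i) for $\bar P_{\bar\alpha}$, and (i) holds at $\alpha$ by elementarity.

For (ii), suppose that a flat $q\in P'=P'_{\bar\alpha}$ forces over $W$ that $\bar S$ is stationary. Build the tree of Section \ref{proof} for $P'$ and $q$, taking for $\mathcal M$ a sufficiently large $H(\chi)^W$ with $\chi<\kappa$. For any $P_\alpha$-generic $H$, the assignment $b_\beta=c^{e(\beta)}_\delta$ belongs to $V[G]$ by (i). Here $b_\beta=\emptyset$ at the club-shooting coordinates. So Lemma \ref{absorb} applies with $Z$ trivial: $K^b$ is $P'$-generic over $W$, and $V[G]$ is a countably closed extension of $W[K^b]$.

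The induction in the proof of Lemma \ref{master}, with $t$ ranging over the flat members of $K^b$, gives $r\in P_\alpha$ forcing $e(t)\in H$ for all such $t$. At a club-shooting coordinate, the generic function of length $\delta$ is a condition because $\delta\notin S^2_0$.

Let $r\in H$, and lift $e$. Then $S\cap\delta$ and $T$ are the values of $\bar S$ and $\bar T$. Both are stationary in $W[K^b]$, where $\delta=\omega_2$. By Lemma \ref{pattern}, $S\cap\nu_\delta[T]$ is stationary in $V[G]$. By (i) it is stationary in $V[G][H]$. This contradicts the choice of $\dot S$ and proves (ii).

As in Corollary \ref{du}, $P$ is $\kappa^+$-c.c., and so it is $\omega_1$-distributive and preserves GCH. Bookkeeping gives $\DU$ and destroys every potential counterexample to $\Refl_T(S^2_0)$. It suffices to consider the system $\nu$, since any two club ladders on $\delta$ agree on a club of indices.
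\end{proof}

\section{A variation for the tree property}\label{tree}

Uniformization implies CH, so we now destroy diamond sequences directly. Shelah \cite[\S3]{Sh10} obtained $2^\omega=2^{\omega_1}=\omega_2$ and $\neg\diamondsuit(S^2_1)$ by a c.c.c.\ extension of a model of GCH, but such an extension keeps a special $\aleph_2$-Aronszajn tree. By a theorem of Baumgartner quoted in \cite[\S6]{Zh}, our model must contain a weak Kurepa tree. We supply it by taking a product with Mitchell's forcing; compare \cite{Cu,LS}.

The method of Section \ref{proof} does not apply, because an assignment could now code a real outside $V[G_\delta]$. Instead we choose the branch through the tree of conditions inside an inner model of CH. The main work is to show that it can be chosen to have a lower bound.

\subsection{The forcing}
Let $\kappa$ be weakly compact. Mitchell's forcing $\mathbb M$ consists of the pairs $(p,q)$ such that $p\in\Add(\omega,\kappa)$, $q$ is a countable partial function on $[\omega_1,\kappa)$, and each $q(\xi)$ is an $\Add(\omega,\xi)$-name for a condition in $\Coll(\omega_1,\xi)$. Put $\mathbb A=\Add(\omega_1,\kappa)^V$.

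In this section $G$ is generic for $\mathbb M\times\mathbb A$, and $A$ is its second factor. Let $\langle y_\lambda:\lambda<\kappa\rangle$ be the members of ${}^{\omega_1}2$ added by $A$. No two of them agree on a final segment. We use the following standard consequences of Easton's lemma and the projection analysis of $\mathbb M$ \cite{Mi,Ab}.
\begin{enumerate}
\item[(M1)] $\mathbb M\times\mathbb A$ is $\kappa$-c.c. Countable sets of ordinals in $V[G]$ are covered by countable sets in $V$. In $V[G]$, $2^\omega=2^{\omega_1}=\kappa=\omega_2$.
\item[(M2)] Let $\delta<\kappa$ be inaccessible and $W=V[G_\delta]$. Let $A'$ be the part of $A$ from $\delta$ on, and let $g$ be the collapse added at coordinate $\delta$. Then (M1) holds for $\delta$ and $W$, and $W[A']$ has the same countable sequences of ordinals as $W$. The map $g$ is $\Coll(\omega_1,\delta)$-generic over $W[A']$. Finally, $V[G]$ is contained in an extension of $W[A'][g]$ by $\mathbb T\times\Add(\omega,\kappa)$, where $\mathbb T$ is countably closed in $W[A']$.
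\end{enumerate}

For $z=\langle z_\varepsilon\in{}^\varepsilon2:\varepsilon\in S^2_1\rangle$ put
\[
Q_z=\{x\in{}^{<\kappa}2:x\rs\varepsilon\ne z_\varepsilon\text{ whenever }\varepsilon\in S^2_1\text{ and }\varepsilon\le\dom x\}.
\]
In $V[G]$ define $P_\alpha$, for $\alpha\le\kappa^+$, using $P_\beta$-names $\dot z^\beta$ for such sequences. A condition is a function $p:\alpha\to{}^{<\kappa}2$ in $V[G]$, with $p(\beta)=\emptyset$ for all but $\aleph_1$ many $\beta$, such that $p\rs\beta\in P_\beta$ and $p\rs\beta\Vdash p(\beta)\in Q_{\dot z^\beta}$ for all $\beta<\alpha$. The order is coordinatewise extension.

Each $P_\beta$ is a complete subposet of the later ones. The union of a countable decreasing sequence is a condition. So is the result of appending one bit at each of countably many coordinates of a condition.

We need to treat families of conditions simultaneously. An \emph{index set} is a nonempty set $I$ of at most $\aleph_1$ functions from $\kappa^+$ to $H(\kappa^+)$. Let $P^I_\alpha$ consist of the families $p=\langle p^v:v\in I\rangle$ of members of $P_\alpha$ such that
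\[
v\rs\beta=v'\rs\beta\quad\Longrightarrow\quad p^v\rs\beta=p^{v'}\rs\beta .
\]
Order, restrictions and unions are taken componentwise.

If $D\subseteq P_\alpha$ is dense open and $v\in I$, then $\{p:p^v\in D\}$ is dense open in $P^I_\alpha$. Indeed, extend $p^v$ to $t\in D$. For each $v'\in I$, take the largest $\Delta\le\alpha$ with $v\rs\Delta=v'\rs\Delta$, and replace $p^{v'}\rs\Delta$ by $t\rs\Delta$.

\subsection{Fans}
Let $\mathcal U$ be the set of functions $u:\kappa^+\times\omega_1\to2$ in $V[A]$. Write $u(\beta)$ for $i\mapsto u(\beta,i)$, and $u\rs\beta$ for $u\rs(\beta\times\omega_1)$. For countable $d\subseteq\kappa^+\times\omega_1$ in $V[G]$, put $Z(d)=\{u\rs d:u\in\mathcal U\}$.

By (M1), the countable closure of $\mathbb A$, and CH in $V$, we have $|Z(d)|\le\aleph_1$. Thus $I\times Z(d)$ is an index set, once $(v,w)$ is identified with $\beta\mapsto(v(\beta),w(\beta,\cdot))$.

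\begin{definition}
An \emph{$I$-fan} in $P_\alpha$ is a family $F=\langle F^u_k:u\in\mathcal U,\ k<\omega_1\rangle$ of members of $P^I_\alpha$, with at most $\aleph_1$ distinct values, that satisfies the conditions below. Its \emph{support} is the union of the supports of all the components $F^{u,v}_k$, and we put $x^{u,v}_\beta=\bigcup_kF^{u,v}_k(\beta)$.
\begin{enumerate}
\item[(F1)] $\langle F^u_k:k<\omega_1\rangle$ is decreasing.
\item[(F2)] $F^u_k\rs\beta$ depends only on $k$ and $u\rs\beta$.
\item[(F3)] If $\beta$ is in the support, $u\rs\beta=u'\rs\beta$, and $x^{u,v}_\beta=x^{u',v}_\beta$ for some $v$, then $u(\beta)$ and $u'(\beta)$ agree on a final segment.
\end{enumerate}
We say that $p$ \emph{bounds} $F^u\rs\beta$ if $p\le F^u_k\rs\beta$ for all $k$.
\end{definition}

For a good $N$ we again have the map $e:\bar N[G_\delta]\to N[G]$, and we use the notation of (M2).

\begin{lemma}\label{fan}
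Let $N$ be good, let $0<\alpha<\kappa^+$, and suppose that $\alpha$, $I$, the iteration and $q\in P^I_\alpha$ belong to $N[G]$. Put $\bar P=e^{-1}(P^I_\alpha)$. There is an $I$-fan $F$ in $P_\alpha$, consisting of extensions of $q$ in $N[G]$, such that for every $u\in\mathcal U$:
\begin{enumerate}
\item the conditions $e^{-1}(F^u_k)$ generate a filter $K^u$ that is $\bar P$-generic over $W[A']$;
\item $W[A'][g]$ is an extension of $W[A'][K^u]$ by a countably closed forcing.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a surjection $f:\delta\to\bar P\times\bar\alpha$ in $W$. Put $(t_k,\alpha_k)=f(g(k))$ and $a_k=\{\alpha_l:l<k\}$. Given $u$, start with $q_0=\bar q$ and take unions at limits. Let $\Delta_k\le\bar\alpha$ be largest with $t_k\rs\Delta_k\le q_k\rs\Delta_k$. Obtain $q_{k+1}$ from
\[
t_k\rs\Delta_k\ \cup\ q_k\rs[\Delta_k,\bar\alpha)
\]
by appending the bit $u(e(\beta),k)$ at each $\beta\in a_k$, in every component. This stays inside $\bar P$, because $u\in W[A']$ and $\bar N[G_\delta]$ is closed under countable sequences in $W[A']$.

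Put $F^u_k=e(q_k)$. There are at most $\aleph_1$ values, (F1) is clear, and (F2) follows by induction on $k$. For (F3), suppose that $u$ and $u'$ agree below $e(\beta)$. Suppose that $k$ is least such that $\beta\in a_k$ and $u(e(\beta),k)\ne u'(e(\beta),k)$. The two constructions agree on the coordinates up to and including $\beta$ until stage $k$, and then append different bits at $\beta$. Since $\beta\in a_k$ for all large $k$, this gives (F3).

In $W[A']$, send each $s\in{}^{<\omega_1}\delta$ to the condition $\pi(s)=q_{\dom s}$ computed with $s$ in place of $g$. The map $\pi$ preserves order and unions of countable chains. If $t\le\pi(s)$, appending a code for $t$ to $s$ gives $s'$ with $\pi(s')\le t$. Both conclusions follow as in Lemma \ref{absorb}.
\end{proof}

\subsection{Bounding a branch}
Fix a well-ordering $\lhd$ of $H(\kappa^{++})^{V[G]}$. A \emph{frame} for a fan $F$ is a sequence $\langle N_\beta:\beta\in Y\rangle\in V$ with the following properties.
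\begin{itemize}
\item $Y\subseteq\kappa^+$ is closed, $|Y|<\kappa$, and $Y$ includes $\{0\}$ and the support of $F$.
\item $N_\beta\prec H(\theta)$, $|N_\beta|<\kappa$, and $\lambda_\beta=N_\beta\cap\kappa\in\kappa$.
\item $N_0$ contains $\kappa$, $Y$, and names for the iteration and for $\lhd$.
\item $\langle N_\gamma:\gamma\in Y\cap\beta\rangle\in N_\beta$.
\end{itemize}
By the $\kappa$-c.c., frames exist, and we may put any given name into $N_0$ and any given set of size less than $\kappa$ from $V$ into $Y$.

The \emph{branch} of the frame is the $u\in\mathcal U$ with $u(\beta)=y_{\lambda_\beta}$ for $\beta\in Y$, and with value zero elsewhere. Note that the models increase, $Y\subseteq N_0$, $N_\beta[G]\cap\kappa=\lambda_\beta$, and $u\rs\beta\in N_\beta[G]$.

\begin{proposition}\label{bound}
The following hold in $V[G]$ for every $\alpha<\kappa^+$ and every index set $I$.
\begin{enumerate}
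\item[(R$_\alpha$)] Let $F$ be an $I$-fan with frame $\langle N_\gamma:\gamma\in Y\rangle$ and branch $u$. Let $\beta\le\alpha$ belong to $Y$. Suppose that $p\in P^I_\beta$ bounds $F^u\rs\beta$ and $I,F,p\in N_\beta[G]$. Then some extension of $p$ in $P^I_\alpha$ bounds $F^u\rs\alpha$.
\item[(D$_\alpha$)] Any $\aleph_1$ dense open subsets of $P^I_\alpha$ have dense intersection.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $\alpha$, for all $I$ at once. The case $\alpha=0$ is trivial.

First, (R$_\alpha$) implies (D$_\alpha$). Given a condition and $\aleph_1$ dense open sets, choose a good $N$ such that $N[G]$ contains all of them, and take the fan of Lemma \ref{fan}. Choose a frame with $\alpha\in Y$ and $I,F\in N_0[G]$. Applying (R$_\alpha$) with $\beta=0$ gives a bound for $F^u$. It lies in all the dense sets because $K^u$ is generic.

We now prove (R$_\alpha$), and may assume $\beta<\alpha$. For $\gamma\in Y\cap[\beta,\alpha)$, the extension provided by (R$_\gamma$) can be found in $N_\gamma[G]$. This follows from elementarity, since the requirement on it mentions only $I$, $F$, $p$ and $u\rs\gamma$.

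\smallskip\noindent\emph{Case 1: $Y\cap\alpha$ has a largest element $\gamma$.}
Take $p_1\le p$ in $P^I_\gamma\cap N_\gamma[G]$ bounding $F^u\rs\gamma$. If $\gamma$ is not in the support of $F$, we are done. Otherwise let $\varepsilon\in N_\gamma\cap\kappa$ bound the lengths of all sequences occurring in $F$. By (D$_\gamma$), there is $p_2\le p_1$ in $P^I_\gamma\cap N_\gamma[G]$ such that each $p_2^v$ decides $\dot z^\gamma\rs(\varepsilon+1)$. Let $E^v$ be the range of the decided value.

For $\lambda<\kappa$, let $u_\lambda\in\mathcal U$ agree with $u$ below $\gamma$, equal $y_\lambda$ at $\gamma$, and be zero above $\gamma$. Put
\[
B=\{\lambda<\kappa:x^{u_\lambda,v}_\gamma\in E^v\text{ for some }v\in I\}.
\]
By (F3), the map $\lambda\mapsto x^{u_\lambda,v}_\gamma$ is injective for each $v$, so $|B|\le\aleph_1$. Since $B\in N_\gamma[G]$, we have $B\subseteq\lambda_\gamma$. In particular $\lambda_\gamma\notin B$, and (F2) gives $x^{u,v}_\gamma\notin E^v$ for every $v$.

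The condition $p_2^v$ also forces each $F^{u,v}_k(\gamma)$ into $Q_{\dot z^\gamma}$. Hence it forces $x^{u,v}_\gamma\in Q_{\dot z^\gamma}$. Put $x^{u,v}_\gamma$ at coordinate $\gamma$ of $p_2^v$. As this sequence depends on $v$ only through $v\rs(\gamma+1)$, the resulting family belongs to $P^I_\alpha$. It bounds $F^u\rs\alpha$.

\smallskip\noindent\emph{Case 2: $\alpha=\sup(Y\cap\alpha)$ has countable cofinality.}
Choose an increasing cofinal sequence $\langle\alpha_n:n<\omega\rangle$ in $Y\cap\alpha$ with $\alpha_0=\beta$. Use the induction hypothesis to build a decreasing sequence of conditions $p_n\in P^I_{\alpha_n}\cap N_{\alpha_n}[G]$ bounding $F^u\rs\alpha_n$, with $p_0=p$. Their union is as required.

\smallskip\noindent\emph{Case 3: $\alpha=\sup(Y\cap\alpha)$ has cofinality $\omega_1$.}
We first produce a new fan.

\begin{claim}\label{next}
There is an $I$-fan $F'$ in $P_\alpha$, consisting of extensions of $p$, such that for every $u'\in\mathcal U$ and $\gamma<\alpha$, some $(F')^{u'}_k$ bounds $F^u\rs\gamma$.
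\end{claim}

\begin{proof}[Proof of the claim]
In $N_\beta[G]$ choose a continuous increasing cofinal sequence $\langle\alpha_k:k<\omega_1\rangle$ in $Y\cap\alpha$ with $\alpha_0=\beta$. We define increasing countable sets $a_k\subseteq\alpha_k$. Writing
\[
d_k=\bigcup_{l<k}a_l\times\{l\},\qquad I_k=I\times Z(d_k),
\]
we also define $q_k\in P^{I_k}_{\alpha_k}$ bounding $F^u\rs\alpha_k$. Here $F$ is regarded as an $I_k$-fan that ignores the second index.

Let $q_0=p$. At limits put $q_k^{v,w}=\bigcup_{l<k}q_l^{v,w\rs d_l}$. For each $l$, let $f_l$ be the $\lhd$-least enumeration, in order type at most $\omega_1$, of the union of the supports of the components of $q_l$. Put $a_k=\bigcup_{l<k}f_l[k]$.

Given $q_k$, define $q_k^+\in P^{I_{k+1}}_{\alpha_k}$ as follows. Its $(v,w)$-component is obtained from $q_k^{v,w\rs d_k}$ by appending $w(\gamma,k)$ at every $\gamma\in a_k$. The construction so far is definable from $k$, $u\rs\alpha_k$ and parameters in $N_\beta[G]$. So $I_{k+1}$ and $q_k^+$ belong to $N_{\alpha_k}[G]$. We may therefore apply (R$_{\alpha_{k+1}}$) with the index set $I_{k+1}$ and with $\alpha_k$ in place of $\beta$. Let $q_{k+1}$ be the $\lhd$-least extension of $q_k^+$ in $P^{I_{k+1}}_{\alpha_{k+1}}$ that bounds $F^u\rs\alpha_{k+1}$.

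Put $(F')^{u',v}_k=q_k^{v,u'\rs d_k}$. There are at most $\aleph_1$ values, and (F1) and (F2) hold by construction. Every $\gamma$ in the support belongs to $a_k$ for all large $k$. Suppose that $u'$ and $u''$ agree below $\gamma$, and that $k$ is least with $\gamma\in a_k$ and $u'(\gamma,k)\ne u''(\gamma,k)$. Then $u'\rs d_k$ and $u''\rs d_k$ agree below $\gamma+1$. So different bits are appended to the same sequence at coordinate $\gamma$. This proves (F3).
\end{proof}

Now iterate the claim. Put $F_{(0)}=F$, $u_{(0)}=u$ and $F_{(1)}=F'$. For $n\ge1$, choose a frame for $F_{(n)}$ whose set of indices includes $Y$ and whose first model contains names for $I$ and $F_{(n)}$. Let $u_{(n)}$ be its branch. Obtain $F_{(n+1)}$ from the claim, applied with $\beta=0$ and the trivial condition.

For $\gamma<\alpha$, let $x^v_{n,\gamma}$ be the sequence $x^{u_{(n)},v}_\gamma$ computed from $F_{(n)}$. By the claim, for some $k$,
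\[
x^v_{n,\gamma}\subseteq (F_{(n+1)})^{u_{(n+1)},v}_k(\gamma)\subseteq x^v_{n+1,\gamma}.
\]
Define $\hat p^v(\gamma)=\bigcup_nx^v_{n,\gamma}$. The support of $\hat p^v$ has size at most $\aleph_1$.

We check by induction on $\gamma$ that $\hat p^v\rs\gamma$ is a condition. If it is, then it extends the restriction to $\gamma$ of the condition in the middle of the display. So it forces $x^v_{n,\gamma}\in Q_{\dot z^\gamma}$ for every $n$. It then forces the union of this countable chain into $Q_{\dot z^\gamma}$ as well.

The family $\langle\hat p^v:v\in I\rangle$ thus belongs to $P^I_\alpha$. It extends $p$ and bounds $F^u\rs\alpha$.
\end{proof}

\subsection{Completing the proof}
We use two standard branch lemmas \cite{Mi,Un}.
\begin{enumerate}
\item[(B1)] If $\lambda$ is regular and uncountable, a forcing whose square is $\lambda$-c.c.\ adds no new cofinal branches to trees whose height has cofinality $\lambda$.
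\item[(B2)] (Silver) If $2^\omega\ge\omega_2$, countably closed forcing adds no new cofinal branches to $\omega_2$-trees.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{tp}]
For $\alpha<\kappa^+$, the poset $P_\alpha$ has size at most $\kappa$ and is $\omega_1$-distributive by Proposition \ref{bound}. The $\Delta$-system lemma shows that $P=P_{\kappa^+}$ is $\kappa^+$-c.c. Hence $P$ is $\omega_1$-distributive, and it preserves cardinals and $2^{\omega_1}=\omega_2$.

Every $x\in Q_z$ has arbitrarily long extensions. Indeed, there are only $\aleph_1$ sequences $z_\varepsilon$ to avoid up to any given length, and we can make the next $\omega_1$ bits differ from all of them. So coordinate $\beta$ adds a function from $\kappa$ to $2$ that $z^\beta$ never guesses. With bookkeeping, $\diamondsuit(S^2_1)$ fails in the final model.

Suppose that the final model has an $\aleph_2$-Aronszajn tree. It appears at some stage $0<\alpha<\kappa^+$, and is Aronszajn there. Thus some $(p,\dot q)\in(\mathbb M\times\mathbb A)*\dot P_\alpha$ forces that $\kappa$ is regular and $\dot T$ is a $\kappa$-tree with no cofinal branch. We may assume that level $\xi$ is a subset of $\{\xi\}\times\omega_1$. Reflect this $\Pi_1$ statement to a good model $N$, and let $p\in G$.

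Apply Lemma \ref{fan} to $q$, with $I$ a singleton. By (R$_\alpha$), there is $u\in\mathcal U$ such that $F^u$ has a bound. Let $H\subseteq P_\alpha$ be generic and contain this bound, and put $K=K^u$. Then $e[K]\subseteq H$, so $e$ lifts and $T\rs\delta$ is the value of $\bar T$ under $K$.

By the choice of $N$, in $W[K]$ the cardinal $\delta$ is regular and $T\rs\delta$ has no cofinal branch. A node on level $\delta$ gives such a branch in $V[G][H]$. By distributivity, that branch belongs to $V[G]$. We obtain a contradiction in three steps.

First, $K$ is generic over $W[A']$, so $A'$ is generic over $W[K]$. The square of the forcing adding $A'$ is $\delta$-c.c.\ in $W[K]$. To see this, note that $W[K]$ is an extension of $V$ by a forcing of size $\delta$. So any $\delta$ conditions have their domains inside a set in $V$ of size $\delta$. The usual $\Delta$-system argument now applies, since $\delta$ is regular in $W[K]$, the conditions lie in $V$, and $\delta$ is inaccessible in $V$. By (B1), there is no cofinal branch in $W[K][A']$. In this model $\delta=\omega_2\le2^\omega$.

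Second, adding $g$ and a generic for $\mathbb T$ to $W[K][A']$ is a countably closed forcing, by Lemma \ref{fan}(2) and (M2). It adds no branch, by (B2).

Third, $\delta$ now has cofinality $\omega_1$, so $\Add(\omega,\kappa)$ adds no branch, by (B1). By (M2), the resulting model contains $V[G]$. This is the desired contradiction.
\end{proof}

\section{Some questions and remarks}\label{questions}

Theorem \ref{main} and Proposition \ref{obstruction} do not amount to a classification. We have not determined which ladder systems other than the thin ones are uniformizable in our model.

\begin{question}
Assume GCH and that $\omega_2$ is generically supercompact via countably closed forcing. Is there a combinatorial description of the ladder systems whose uniformization can be forced while preserving these hypotheses and adding no subsets of $\omega_1$?
\end{question}

The proof of Proposition \ref{obstruction}(1) uses the simultaneous reflection of two sets. In view of Remark \ref{correction}, it is natural to ask about the reflection of one.

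\begin{question}
Is $\Unif_m(\nu)$ for a club ladder system $\nu$ consistent with GCH and $\Refl(S^2_0)$?
\end{question}

Finally, one motivation for this subject in \cite[\S5]{Zh} is the problem of whether GCH is consistent with the nonexistence of $\aleph_2$-Suslin trees. Our results do not settle it.

\begin{thebibliography}{Sh98}

\bibitem[Ab]{Ab} U.~Abraham, \emph{Aronszajn trees on $\aleph_2$ and $\aleph_3$}, Ann. Pure Appl. Logic 24 (1983), 213--230.

\bibitem[Cu]{Cu} J.~Cummings, \emph{Aronszajn and Kurepa trees}, Arch. Math. Logic 57 (2018), 83--90.

\bibitem[Ei]{Ei} T.~Eisworth, \emph{On iterated forcing for successors of regular cardinals}, arXiv:math/0210162.

\bibitem[HS]{HS} L.~Harrington and S.~Shelah, \emph{Some exact equiconsistency results in set theory}, Notre Dame J. Formal Logic 26 (1985), 178--188.

\bibitem[LS]{LS} C.~Lambie-Hanson and \v S.~Stejskalov\'a, \emph{Almost Kurepa Suslin trees and destructibility of the Guessing Model Property}, arXiv:2603.10539.

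\bibitem[Mi]{Mi} W.~Mitchell, \emph{Aronszajn trees and the independence of the transfer property}, Ann. Math. Logic 5 (1972/73), 21--46.

\bibitem[Sh98]{Sh98} S.~Shelah, \emph{Proper and improper forcing}, second edition, Springer, 1998.

\bibitem[Sh10]{Sh10} S.~Shelah, \emph{Diamonds}, Proc. Amer. Math. Soc. 138 (2010), 2151--2161.

\bibitem[SK]{SK} C.~I.~Steinhorn and J.~H.~King, \emph{The uniformization property for $\aleph_2$}, Israel J. Math. 36 (1980), 248--256.

\bibitem[Un]{Un} S.~Unger, \emph{Fragility and indestructibility II}, Ann. Pure Appl. Logic 166 (2015), 1110--1122.

\bibitem[Ve]{Ve} B.~Veli\v ckovi\'c, \emph{Forcing axioms and stationary sets}, Adv. Math. 94 (1992), 256--284.

\bibitem[Zh]{Zh} J.~Zhang, \emph{Reflection principles, GCH and the uniformization properties}, arXiv:2001.12005.

\end{thebibliography}

\end{document}
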